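\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\A{{\mathbf A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\DB{\underline{\Omega}}
\def\ta{\widetilde{\alpha}}
\def\tb{\widetilde{b}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The Du Bois complex of a subvariety and the minimal exponent]
{The Du Bois complex of an arbitrary subvariety and the minimal exponent}
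\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a reduced subvariety of pure codimension $r$ in a smooth complex variety, and let $-\ta(Z)$ be the largest root of $b_Z(s)/(s+r)$, where $b_Z(s)$ is the Bernstein--Sato polynomial. We prove that $\Omega_Z^p\to\DB_Z^p$ is an isomorphism whenever $\ta(Z)\geq r+p$, and that a strict inequality gives $p$-rational singularities. This was known for local complete intersections. More generally, a gap of length $p$ between the first two roots of a Bernstein--Sato polynomial forces the locus where the first root occurs to be $p$-Du Bois. We also obtain a sharp bound for the singular locus of $Z$, which shows that the converse fails outside the local complete intersection case.
\end{abstract}

\maketitle

\section{Introduction}

The graded pieces $\DB_Z^a$ of the Du Bois complex \cite{DB} take over the Hodge theoretic role of differential forms when a complex variety $Z$ is singular. They come with canonical morphisms
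\begin{equation}\label{eq_canonical}
\Omega_Z^a\longrightarrow\DB_Z^a\longrightarrow
\R\cH om_{\cO_Z}\big(\DB_Z^{\dim Z-a},\omega_Z^{\bullet}\big)[-\dim Z],
\end{equation}
the second one being defined for equidimensional $Z$. In the terminology of \cite{SVV}, the variety $Z$ is \emph{strict $p$-Du Bois} if the first morphism is an isomorphism for all $a\leq p$, and \emph{strict $p$-rational} if the composition is. For $p=0$ one gets Du Bois and rational singularities.

Musta\c{t}\u{a}, Olano, Popa and Witaszek \cite[Theorem~1.1]{MOPW} proved that a hypersurface with minimal exponent $\ta(Z)\geq p+1$ is strict $p$-Du Bois. The converse is in \cite{JKSY}, and the analogue for higher rational singularities is in \cite{FL}, \cite{MP3}. By \cite{MP2}, \cite{CDMO}, \cite{CDM} and \cite{Di}, these results extend to local complete intersections. More recent work treats isomorphisms in a single degree \cite{MW} and divisors on singular varieties \cite{DP}. The first strict $1$-Du Bois singularities that are not local complete intersections are the generic determinantal varieties. They were found by Kim, Perlman and Raychaudhury \cite{KPR} and, as reported there, independently by Chen, Dirks and Olano.

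In this paper we remove the local complete intersection hypothesis from the numerical criterion.

\smallskip

\noindent
{\bf K\"ahler differentials and Bernstein--Sato roots.}
Fix a smooth, irreducible complex variety $X$ of dimension $n$. Every closed subscheme $\emptyset\neq Z\neq X$ has a Bernstein--Sato polynomial $b_Z(s)$, introduced in \cite{BMS}. If $Z$ is reduced, of pure codimension $r$, then its smooth points contribute the root $-r$. We define the \emph{minimal exponent} $\ta(Z)$ to be minus the largest root of $b_Z(s)/(s+r)$, or $\infty$ if there is no such root. For local complete intersections this is the usual invariant, by \cite{Di}.

\begin{thm}\label{thm_main}
Let $Z\subset X$ be any reduced closed subvariety of pure codimension $r$, and let $p\geq0$ be an integer.
\begin{enumerate}
\item[i)] If $\ta(Z)\geq r+p$, then $\Omega_Z^a\to\DB_Z^a$ is a quasi-isomorphism for all $a\leq p$.
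\item[ii)] If $\ta(Z)>r+p$, then $Z$ is strict $p$-rational.
\end{enumerate}
\end{thm}

The proof only uses the distance between the first two roots. It gives the following more general result, which also says something new about hypersurfaces.

\begin{thm}\label{thm_gap}
Let $b(s)=\prod_i(s+\alpha_i)$, with $\alpha_1\leq\alpha_2\leq\cdots$, be either
\begin{enumerate}
\item[a)] the Bernstein--Sato polynomial of a nonempty proper closed subscheme of $X$, or
\item[b)] the reduced Bernstein--Sato polynomial $b_H(s)/(s+1)$ of a singular, possibly non-reduced, hypersurface $H\subset X$.
\end{enumerate}
Put $\alpha_2=\infty$ if $b(s)$ is linear. Let $W\subset X$ be the reduced closed set of points at which $-\alpha_1$ is a root of the corresponding local polynomial, and let $p\geq0$ be an integer.
\begin{enumerate}
\item[i)] If $\alpha_2-\alpha_1\geq p$, then $W$ is strict $p$-Du Bois. Moreover, if $I$ is the ideal of $W$, then the Hodge filtration on local cohomology is given by symbolic powers:
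$$F_a\cH^j_W(\cO_X)\simeq{\mathcal E}xt^j_{\cO_X}\big(\cO_X/I^{(a+1)},\cO_X\big)
\quad\text{for all $j$ and all $0\leq a\leq p$.}$$
\item[ii)] If $\alpha_2-\alpha_1>p$, then the connected components of $W$ are irreducible and strict $p$-rational.
\end{enumerate}
\end{thm}

The interest is in $p\geq1$. In case a), $W$ is the non-klt locus of a log canonical pair, and it is Du Bois by Koll\'ar--Kov\'acs \cite{KK}. In case b), when $\alpha_2>\alpha_1$, it is the center of minimal exponent of Schnell and Yang \cite{SY}. They proved that it has rational singularities, extending Kawamata's theorem on minimal log canonical centers \cite{Ka}.

\smallskip

\noindent
{\bf Vanishing results.}
The two consequences in \cite[Corollaries~1.2 and 1.3]{MOPW} now hold in the same generality.

\begin{cor}\label{cor_van}
Let $Z$ be as in Theorem~\ref{thm_main}, with $\ta(Z)\geq r+p$. If $\mu\colon\widetilde X\to X$ is a log resolution of $(X,Z)$ that is an isomorphism away from $Z$, and $E=\mu^{-1}(Z)_{\rm red}$, then
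$$R^j\mu_*\Omega^p_{\widetilde X}(\log E)(-E)=0\quad\text{for}\quad j>0.$$
If $Z$ is projective and $L$ is ample on $Z$, then $H^j(Z,\Omega_Z^p\otimes L)=0$ for $j+p>\dim Z$.
\end{cor}

\noindent
{\bf The singular locus and the converse.}
For a hypersurface with $\ta(Z)\geq p+1$, the singular locus has codimension at least $2p+1$ in $Z$, see \cite[Lemma~2.2]{MOPW}. In general the bound improves with the embedding codimension.

\begin{thm}\label{thm_codim}
Let $Z$ be as in Theorem~\ref{thm_main}, with $\ta(Z)\geq r+p$. If $\Sigma\subseteq Z_{\rm sing}$ is irreducible and closed, and $x\in\Sigma$ is general, then
$$\codim_Z\Sigma\ \geq\ 2p+\dim T_xZ-\dim Z.$$
In particular, $\codim_Z Z_{\rm sing}\geq2p+1$.
\end{thm}

The following examples show that all three theorems are sharp on varieties that are not local complete intersections.

\begin{eg}
The maximal minors of a generic $m\times k$ matrix, with $m>k\geq2$, have $b_Z(s)=\prod_{i=m-k+1}^m(s+i)$ by \cite{LRWW}, so that $\ta(Z)=r+1$. We recover the result of \cite{KPR} that $Z$ is strict $1$-Du Bois. It is shown there that $Z$ is neither strict $2$-Du Bois nor strict $1$-rational.

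The submaximal Pfaffians of a generic skew-symmetric matrix of size $2m+1\geq5$ have $r=3$ and $b_Z(s)=\prod_{i=0}^{m-1}(s+2i+3)$, again by \cite{LRWW}. These varieties are therefore strict $2$-Du Bois and strict $1$-rational. In both families, Theorem~\ref{thm_codim} is an equality for $\Sigma=Z_{\rm sing}$.
\end{eg}

For local complete intersections, the implications in Theorem~\ref{thm_main} are equivalences, and one would like the same in general. This is false.

\begin{eg}
The cubics $xyz$, the $3\times3$ determinant and the $6\times6$ Pfaffian have reduced Bernstein--Sato polynomials $(s+p+1)(s+2p+1)$, with $p=0,1,2$ respectively. In each case $W$ is the singular locus of the cubic, so this locus is strict $p$-Du Bois by Theorem~\ref{thm_gap}. It has dimension $4p+1$ and embedding codimension $2p+2$ at the origin. Theorem~\ref{thm_codim}, with $\Sigma=\{0\}$, then gives $\ta(W)<\codim W+p$.
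\end{eg}

\noindent
{\bf Outline.}
The proofs for local complete intersections use a locally free resolution of $\Omega_Z^p$, which is not available here. We use a splitting argument instead, in the spirit of Kov\'acs \cite{Ko} and of the proof in \cite{SY}. After the review in Section~2, we show in Section~3 that a derived version of $I^{(a)}/I^{(a+1)}$ acts on every mixed Hodge module supported on $W$. Combined with the injectivity theorem of Chen, Dirks and Olano \cite{CDO}, this gives a criterion for higher Du Bois singularities. In Section~4 we verify the criterion on a quotient of the vanishing cycles, and in Section~5 we prove Theorem~\ref{thm_codim}.

\section{Review of local cohomology, Hodge modules, and Bernstein--Sato polynomials}

\subsection{Conventions and notation}
The three theorems are local. We therefore assume that $X={\rm Spec}\,R$ has algebraic coordinates, and identify quasi-coherent sheaves with modules. For a complex $G$ of $R$-modules we write $G^\vee=\R\Hom_R(G,R)$.

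Let $W\neq X$ be a reduced closed subvariety, with ideal $I$. By the Zariski--Nagata theorem, $I^{(a)}$ consists of the functions vanishing to order $\geq a$ at every point of $W$. We put
$$S_a=S_a(W)=I^{(a)}/I^{(a+1)}.$$
An $R$-module is \emph{torsion-free on $W$} if it embeds in the product of its localizations at the generic points of $W$. This is the case for $S_a$.

For mixed Hodge modules we refer to \cite{Sa1}, \cite{Sa2}. We use left $\cD$-modules, with the Hodge filtration of $\cO_X$ jumping at $0$, and we denote a Hodge module and its filtered $\cD$-module by the same letter. Morphisms are strict, so the functors $F_k$ and $\Gr^F_k$ are exact.

\subsection{The Du Bois complex and local cohomology}\label{sec_DB}
Let $i\colon W\hookrightarrow X$ be the inclusion and let $\cC=i_*i^!\Q_X^H[n]$. It is represented by the \v{C}ech complex on generators of $I$. Thus $H^j(\cC)=H^j_W(R)$ and $F_{-1}\cC=0$, and there is a morphism $\cC\to\Q_X^H[n]$. We have
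\begin{equation}\label{eq_DB}
\DB_W^a\simeq\R\cH om_{\cO_X}\big(\Gr^F_{a-n}{\rm DR}_X(\cC),\omega_X\big)[a],
\end{equation}
and the dual of $\cC\to\Q_X^H[n]$ corresponds to the canonical morphism $\Omega_X^a\to\DB_W^a$. See \cite[Section~5]{MP2}, and \cite[Lemma~2.3]{MOPW} for hypersurfaces. This is obtained from Steenbrink's exact triangle \cite{St} for a log resolution of $(X,W)$ as in Corollary~\ref{cor_van}:
\begin{equation}\label{eq_St}
\R\mu_*\Omega^a_{\widetilde X}(\log E)(-E)\longrightarrow\Omega_X^a\longrightarrow\DB_W^a\overset{+1}\longrightarrow.
\end{equation}
The complex $\DB_W^a$ has no cohomology in negative degrees, and $\cH^0(\DB_W^a)$ is torsion-free on $W$, see \cite{HJ}. Where $W$ is smooth of codimension $c$, the only cohomology of $\cC$ is $H^c_W(R)$, and
\begin{equation}\label{eq_smooth}
F_aH^c_W(R)=\{m\mid I^{a+1}m=0\}=\Ext^c_R(R/I^{a+1},R).
\end{equation}

Suppose that $W$ has pure codimension $c$. The lowest weight part of $H^c_W(R)$ gives a morphism
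$$\cC':={\rm IC}^H_W(-c)[-c]\longrightarrow\cC$$
that is injective on cohomology. We need two facts about it; see also \cite{PP}.
\begin{itemize}
\item If $F_p\cC'\to F_p\cC$ is a quasi-isomorphism, then the second morphism in (\ref{eq_canonical}), for $W$, is an isomorphism for all $a\leq p$. This is part of \cite[Theorem~D]{DOR}.
\item The cone of $\cC'\to\cC$ has weights $\geq n+1$. By duality, this says that the fiber of $\Q^H_W\to{\rm IC}^H_W[-\dim W]$ has weights $\leq-1$, which can be checked on stalks \cite[4.6]{Sa2}. The $j$-th cohomology of a stalk of this fiber is a quotient of the $(j-1)$-st cohomology of a stalk of ${\rm IC}^H_W[-\dim W]$, so it has weights $\leq j-1$, as required.
\end{itemize}

\subsection{The largest quotient supported on a subvariety}
Let $h_1,\ldots,h_m$ generate $I$, and let $j_l$ be the inclusion of $\{h_l\neq0\}$. For a mixed Hodge module $L$ on $X$, let $L_l$ be the image of $j_{l!}j_l^*L\to L$, and put $L_W=L/\sum_lL_l$. This is a mixed Hodge module supported on $W$. Every $\cD$-linear map from $L$ to a module supported on $W$ factors through it, and its formation is compatible with direct sum decompositions of the filtered $\cD$-module $L$.

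\begin{lem}\label{lem_quotient}
Let $L^\circ$ be a direct summand of the filtered $\cD$-module $L$. If $F_{k-1}L^\circ=0$ and $F_kL^\circ$ is supported on $W$, then $F_kL^\circ\to L_W$ is injective.
\end{lem}

\begin{proof}
The module $L_l$ has no nonzero quotient supported on $\{h_l=0\}$. Hence, if $\iota$ is the graph embedding of $h_l$, we have
$$F_{\bullet}\iota_+L_l=\sum_{j\geq0}\partial_t^j\,F_{\bullet-j}V^{>0}\iota_+L_l$$
by \cite[3.2.2 and 3.2.3]{Sa1}. The same holds for the summand $L_l^\circ$, so its lowest Hodge piece lies in $V^{>0}$, where $t$ is injective. Thus $F_kL_l^\circ$ has no $h_l$-torsion. Being supported on $W$, it is zero. Strictness of $\bigoplus_lL_l\to L$ now gives $F_kL^\circ\cap\sum_lL_l=0$.
\end{proof}

\subsection{Bernstein--Sato polynomials and vanishing cycles}\label{sec_V}
We normalize $b_Z(s)$ so that its largest root is $-{\rm lct}(X,Z)$. It is the least common multiple of the local polynomials, and $b_Z(s-\codim_XZ)$ does not depend on the embedding \cite{BMS}. If $Z$ is defined by $f_1,\ldots,f_d$, then Musta\c{t}\u{a} \cite{Mu} showed that
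\begin{equation}\label{eq_Mu}
b_Z(s)=b_g(s)/(s+1),\quad\text{where}\quad g=y_1f_1+\cdots+y_df_d\ \text{ on }\ X\times\A^d.
\end{equation}

Now let $g\in R$ be any nonzero, noninvertible function. The direct image of $\cO_X$ under the graph embedding is $B=\bigoplus_{j\geq0}R\,\partial_t^j\delta$. We filter it by $F_kB=\bigoplus_{j\leq k}R\,\partial_t^j\delta$. For $h\in R$ and a derivation $\xi$, one has
$$(g-t)\,h\partial_t^j\delta=jh\,\partial_t^{j-1}\delta,\qquad
\xi(h\partial_t^j\delta)=\xi(h)\partial_t^j\delta-h\xi(g)\partial_t^{j+1}\delta.$$
With $s=-\partial_tt$, we have $B[1/g]=R[1/g,s]g^s$, where
\begin{equation}\label{eq_gs}
\partial_t^j\delta=(-s)(1-s)\cdots(j-1-s)\,g^{s-j}.
\end{equation}
The $V$-filtrations on $B$ and $B[1/g]$ are indexed so that $s+\gamma$ is nilpotent on $\Gr_V^\gamma$, and they agree for $\gamma>0$. In particular, if $\gamma\geq\beta$, then $s+\gamma$ acts injectively on $B/V^\beta$ and on $B[1/g]/V^\beta$. For an integer $q\geq0$ and a rational $\beta\in(0,1]$, Saito \cite[(1.3.8)]{Sa3} proved that
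\begin{equation}\label{eq_Saito}
\ta_x(g)\geq q+\beta\iff\partial_t^q\delta\in V^\beta B\ \text{ near $x$}.
\end{equation}
For such $\beta$, the map
\begin{equation}\label{eq_can}
\partial_t\colon F_k\Gr_V^\beta B\longrightarrow F_{k+1}\Gr_V^{\beta-1}B
\end{equation}
is surjective, see \cite[Section~3.2]{Sa1}.

Up to a shift of the filtration, $\Gr_V^0B$ and $\bigoplus_{-1<\gamma<0}\Gr_V^\gamma B$ underlie mixed Hodge modules, the unipotent and non-unipotent vanishing cycles of $g$. On each of them, $N=s+\gamma$ is a morphism up to a Tate twist, raising $F$ by one, and the weight filtration is a shift of the monodromy filtration of $N$. It follows that the image of $\ker N$ in ${\rm coker}\,N$ is pure.

\section{A splitting criterion}\label{sec_criterion}

In this section $W\neq X$ is any reduced closed subvariety. Put
$$Q_a=(F_a\cC)^\vee\quad\text{and}\quad T_a=(\Gr^F_a\cC)^\vee.$$
There are exact triangles $T_a\to Q_a\to Q_{a-1}\overset{+1}\to$, and compatible morphisms $R\to Q_a$ dual to $F_a\cC\to R$. Filtering the de Rham complex in (\ref{eq_DB}) by the degree of forms gives a spectral sequence
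\begin{equation}\label{eq_ss}
E_1^{l,j}=\Omega_X^l\otimes H^j(T_{a-l})\ \Longrightarrow\ \cH^{l+j-a}(\DB_W^a),\qquad0\leq l\leq a.
\end{equation}

\begin{lem}\label{lem_T}
The complexes $T_a$ and $Q_a$ have no cohomology in negative degrees, and their $H^0$ is torsion-free on $W$. The kernel of $R\to H^0(Q_a)$ is $I^{(a+1)}$.
\end{lem}

\begin{proof}
We treat $T_a$ by induction, starting from $T_0\simeq\DB_W^0$. If $a\geq1$, then $E_\infty^{0,j}=0$ for $j\leq0$, while by induction $E_1^{l,j}=0$ for $l\geq1$ and $j<0$. Hence $H^j(T_a)=0$ for $j<0$, and $H^0(T_a)$ embeds in $\Omega_X^1\otimes H^0(T_{a-1})$. The assertions for $Q_a$ follow from the triangles. The kernel can now be computed at the generic points of $W$, where $R\to Q_a$ is the map $R\to R/I^{a+1}$ by (\ref{eq_smooth}).
\end{proof}

A morphism from a module to a complex with no negative cohomology is the same as a morphism to its $H^0$. We thus obtain
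$$\psi_a\colon R/I^{(a+1)}\to Q_a\quad\text{and}\quad\overline\psi_a\colon S_a\to T_a,$$
and $(\overline\psi_a,\psi_a,\psi_{a-1})$ is a morphism of exact triangles. The next lemma is due to Chen, Dirks and Olano \cite{CDO}. We include the short argument in our notation.

\begin{lem}\label{lem_inj}
The map $H^j(F_a\cC)\to\Ext^j_R(R/I^{(a+1)},R)$ dual to $\psi_a$ is injective for all $j$ and $a$.
\end{lem}

\begin{proof}
The canonical morphism $F_a\cC\to R$ factors as $F_a\cC\to(R/I^{(a+1)})^\vee\to R$, and the first two complexes have cohomology supported on $W$. Applying $\R\Gamma_W$, we see that our map is the first factor of $H^j(F_a\cC)\to H^j(\cC)$, which is injective by strictness.
\end{proof}

We now come to the main construction. When $W$ is equidimensional, we put $T'_a=(\Gr^F_a\cC')^\vee$.

\begin{prop}\label{prop_action}
Let $d\geq0$, let $M$ be a mixed Hodge module on $Y=X\times\A^d$ supported on $W\times\A^d$, and let $v\in F_kM$. Then $I^{(a)}v\subseteq F_{k-a}M$ for all $a\geq0$, and the map
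$$m_v\colon S_a\longrightarrow\Gr^F_{k-a}M,\qquad h\mapsto hv,$$
factors through $\overline\psi_a$ in the derived category of $R$-modules. If $M$ is pure and $W$ is equidimensional, then $m_v$ factors through the composition $S_a\to T_a\to T_a'$.
\end{prop}

\begin{proof}
Resolve the Rees complex $\bigoplus_aF_a\cC$ by graded free modules. This gives a filtered quasi-isomorphism $P\to\cC$, where $P$ is bounded above and
$$P^j=\bigoplus_{a\geq0}P^j_a,\qquad F_aP^j=\bigoplus_{b\leq a}P^j_b,$$
with each $P^j_a$ a free $R$-module of finite rank. Let $\epsilon\colon P\to\cC\to R$ be the augmentation. We claim that there is a cycle
\begin{equation}\label{eq_lift}
\widetilde v\in F_k(M\otimes_RP)^0=\bigoplus_{a\geq0}F_{k-a}M\otimes_RP^0_a
\quad\text{with}\quad(1\otimes\epsilon)(\widetilde v)=v.
\end{equation}

Let $\Gamma\colon Y\to Y\times X$ be the graph of the projection to $X$. Since ${\rm pr}_1^!M=M\boxtimes\Q_X^H(n)[2n]$ and $\Gamma^!{\rm pr}_1^!M=M$, adjunction gives a morphism $\Gamma_*M(-n)[-n]\to M\boxtimes\Q_X^H[n]$. Its source is supported on $Y\times W$. Therefore it factors, in the derived category of mixed Hodge modules, as
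\begin{equation}\label{eq_factor}
\Gamma_*M(-n)[-n]\longrightarrow M\boxtimes\cC\longrightarrow M\boxtimes\Q_X^H[n].
\end{equation}
We apply $H^0{\mathbf L}\Gamma^*F_k$, where ${\mathbf L}\Gamma^*$ is the derived pull-back of $\cO$-modules. In coordinates normal to the graph, we have $F_k(\Gamma_*M(-n))=\bigoplus_\nu\partial^\nu F_{k-|\nu|}M$. Its $n$-th Tor with $\cO_Y$ is the submodule killed by the ideal of the graph, which is $F_kM$. We thus get maps
$$F_kM\longrightarrow H^0F_k(M\otimes_RP)\overset{1\otimes\epsilon}\longrightarrow F_kM.$$
The composition in (\ref{eq_factor}) becomes an isomorphism after applying $\Gamma^!$. Hence the composition above is the restriction of a $\cD_Y$-linear automorphism $\vartheta$ of $M$. As $M$ is holonomic, its endomorphism algebra is finite-dimensional, so $\vartheta^{-1}$ is a polynomial in $\vartheta$. Therefore $\vartheta(F_kM)=F_kM$, which proves the claim.

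Modulo $F_{k-a-1}M$, the element $\widetilde v$ is a cycle of $(F_kM/F_{k-a-1}M)\otimes_RF_aP$. It thus defines a morphism of complexes
$$Q_a=\Hom_R(F_aP,R)\longrightarrow F_kM/F_{k-a-1}M,$$
whose composition with $R\to Q_a$ is $h\mapsto hv$. By Lemma~\ref{lem_T}, we get $I^{(a+1)}v\subseteq F_{k-a-1}M$. By (\ref{eq_lift}), the subcomplex $T_a=\Hom_R(\Gr^F_aP,R)$ is mapped into $\Gr^F_{k-a}M$. This is the required factorization.

Finally, suppose that $W$ is equidimensional and $M$ is pure of weight $w$. The source of (\ref{eq_factor}) is pure of weight $w+n$, while the cone of $M\boxtimes\cC'\to M\boxtimes\cC$ has weights $\geq w+n+1$. There is no nonzero morphism from the former to the latter \cite[4.5]{Sa2}, so (\ref{eq_factor}) lifts to $M\boxtimes\cC'$. Choose a resolution $P'$ of $\cC'$ as above, and a filtered map $P'\to P$ representing $\cC'\to\cC$. We may then take $\widetilde v$ to be the image of a cycle of $F_k(M\otimes_RP')$, and $T_a\to\Gr^F_{k-a}M$ factors through $T'_a$.
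\end{proof}

\begin{thm}\label{thm_criterion}
Let $M$ be as in Proposition~\ref{prop_action}. Suppose that for every $0\leq a\leq p$ there are $k$ and $v\in F_kM$ such that $m_v\colon S_a\to\Gr^F_{k-a}M$ is a split injection of $R$-modules. Then $\psi_a$ is an isomorphism for $a\leq p$, and $W$ is strict $p$-Du Bois. If moreover $M$ is pure and $W$ is equidimensional, then $W$ is strict $p$-rational.
\end{thm}

\begin{proof}
We show by induction on $a\leq p$ that $\overline\psi_a$ and $\psi_a$ are isomorphisms, starting from $Q_{-1}=0$. If $\psi_{a-1}$ is an isomorphism, then Lemma~\ref{lem_inj} and the four lemma show that the maps
$$H^j(\Gr^F_a\cC)\longrightarrow\Ext^j_R(S_a,R)$$
dual to $\overline\psi_a$ are injective. They are also surjective, since $\overline\psi_a$ has a left inverse by Proposition~\ref{prop_action}. Hence $\overline\psi_a$ is an isomorphism, and then so is $\psi_a$.

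For $a\leq p$, the spectral sequence (\ref{eq_ss}) now consists of the single row
$$S_a\to\Omega_X^1\otimes S_{a-1}\to\cdots\to\Omega_X^{a-1}\otimes I/I^{(2)}\to\Omega_X^a\otimes R/I.$$
Thus $\DB_W^a$ has no cohomology in positive degrees, and the canonical morphism from $\Omega_X^a$ identifies it with the cokernel of the last map. Up to sign, this map is $\eta\otimes h\mapsto\eta\wedge dh$. Indeed, the target is torsion-free on $W$, so we may check this on the smooth locus. There the map is dual to the one given by the action of derivations $\xi$ on $F_0H^c_W(R)$, and by (\ref{eq_smooth}) we have $h\,\xi m=-\xi(h)m$ for $h\in I$ and $m\in F_0H^c_W(R)$. The cokernel is therefore $\Omega_W^a$.

In the pure case, Proposition~\ref{prop_action} also shows that $T_a\to T_a'$ has a left inverse for $a\leq p$. Hence $\Gr^F_a\cC'\to\Gr^F_a\cC$ is surjective on cohomology. It is injective on cohomology by strictness. Thus $F_p\cC'\to F_p\cC$ is a quasi-isomorphism, and we conclude by Section~\ref{sec_DB}.
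\end{proof}

\section{Proof of the higher Du Bois and higher rationality results}\label{sec_proof}

We begin with case b) of Theorem~\ref{thm_gap}. Passing to an open subset that meets $W$ preserves $\alpha_1$ and can only increase $\alpha_2$. We may thus assume that $H$ is defined by $g\in R$, with
$$\tb(s):=b_g(s)/(s+1)=\prod_i(s+\alpha_i)\quad\text{and}\quad\alpha_2\geq\alpha_1+p.$$
Write $\alpha=\alpha_1=q+\beta$, where $q\geq0$ is an integer and $\beta\in(0,1]$. By (\ref{eq_Saito}), we have $F_qB\subseteq V^\beta B$.

Let $\Phi$ be the unipotent vanishing cycles if $\beta=1$, and the non-unipotent ones otherwise. Put
$$K={\rm coker}\big(N\colon\Phi(1)\to\Phi\big)\quad\text{and}\quad M=K_W.$$
Let $M_0\subseteq M$ be the image of $\ker N$; it is a pure Hodge module. The summand $\Phi^\circ=\Gr_V^{\beta-1}B$ of $\Phi$ gives filtered direct summands $K^\circ$, $M^\circ$ and $M_0^\circ$. After a Tate twist, we may assume that $F_k\Phi^\circ$ is induced by $F_{q+1+k}B$.

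To write down elements of $M$, we use evaluation at $s=-\beta$, as in the description of Hodge ideals in \cite{MP1}. This is a $\cD_X$-linear map $\tau\colon B[1/g]\to R[1/g]g^{-\beta}$. We put
$$\cN=\tau(V^\beta B)\quad\text{and}\quad F_k\cN=\tau(F_{q+k}V^\beta B).$$
By (\ref{eq_gs}), we have $F_k\cN\subseteq Rg^{-\alpha-k}$, with equality for $k=0$.

\begin{lem}\label{lem_rho}
There is a $\cD_X$-linear map $\rho\colon\cN\to M^\circ$ such that $\rho(F_k\cN)=F_kM^\circ$ for all $k$. Moreover, $F_{-1}M^\circ=0$, and the support of $F_0M^\circ=R\,\rho(g^{-\alpha})$ is $W$.
\end{lem}

\begin{proof}
If $u\in V^\beta B$ and $\tau(u)=0$, then $u=(s+\beta)u'$ with $u'\in B[1/g]$. Since $s+\beta$ is injective on $B[1/g]/V^\beta$, we have $u'\in V^\beta B$. As $\partial_t(s+\beta)=(s+\beta-1)\partial_t$, the class of $\partial_tu$ in $\Phi^\circ$ lies in the image of $N$. Hence $\rho(\tau(u))=[\partial_tu]$ is well defined, and $\rho(F_k\cN)=F_kM^\circ$ by (\ref{eq_can}).

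Since $F_qB\subseteq V^\beta B$, we have $F_{-1}\Phi^\circ=0$, and $F_0\Phi^\circ$ is generated by the class of $\partial_t^{q+1}\delta$. By (\ref{eq_Saito}), this class vanishes near $x$ if and only if $\ta_x(g)>\alpha$. (For $\beta<1$ we use here that $\partial_t\colon\Gr_V^\beta B\to\Gr_V^{\beta-1}B$ is bijective.) The support of $F_0\Phi^\circ$ is therefore $W$. By strictness, $F_0\Phi^\circ\cap{\rm im}\,N=N(F_{-1}\Phi^\circ)=0$, so $F_0\Phi^\circ\simeq F_0K^\circ$. Finally, $F_0K^\circ\simeq F_0M^\circ$ by Lemma~\ref{lem_quotient}.
\end{proof}

The gap between the roots enters through the next lemma.

\begin{lem}\label{lem_gap}
For $0\leq a\leq p$ we have $g^{-\alpha-a}\in F_{2a}\cN$, and hence
$$v_a:=\rho(g^{-\alpha-a})\in F_{2a}M^\circ.$$
If $\alpha_2>\alpha+p$, then all these elements lie in $M_0$.
\end{lem}

\begin{proof}
Write the functional equation as $(s+1)\tb(s)\delta=P(s)t\delta$, with $P(s)\in\cD_X[s]$. We have $s+1=-t\partial_t$ and $P(s)t=tP(s-1)$, and $t$ is injective on $B$. Hence $\partial_t\tb(s)\delta=-P(s-1)\delta$. Since $\partial_ts=(s-1)\partial_t$, it follows that
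\begin{equation}\label{eq_micro}
\tb(s-j)\,\partial_t^j\delta\in\cD_X[s]\,\partial_t^{j-1}\delta\quad\text{for all}\quad j\geq1.
\end{equation}
Iterating, we get
$$\prod_{j=1}^a\tb(s-q-j)\cdot\partial_t^{q+a}\delta\in\cD_X[s]\,\partial_t^q\delta\subseteq V^\beta B.$$
For $i\geq2$ and $j\leq p$ we have $\alpha_i-q-j\geq\beta$, so the factor $s+\alpha_i-q-j$ acts injectively on $B/V^\beta B$. Removing these factors leaves
$$\prod_{j=1}^a(s+\beta-j)\cdot\partial_t^{q+a}\delta\in F_{q+2a}V^\beta B.$$
By (\ref{eq_gs}), $\tau$ maps this element to a nonzero constant times $g^{-\alpha-a}$.

Suppose now that $\alpha_2>\alpha+p$. By (\ref{eq_micro}), the operator $\tb(s-q-1)$ kills the class of $\partial_t^{q+1}\delta$ in $\Phi^\circ$. Its first factor is $N$, and the others are invertible on $\Phi^\circ$. Hence $v_0\in M_0$. Moreover, $b_g(-\alpha-j)\neq0$ for $1\leq j\leq p$, so the functional equation gives $g^{-\alpha-a}\in\cD_X\cdot g^{-\alpha}$. Thus $v_a\in M_0$.
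\end{proof}

\begin{lem}\label{lem_iso}
For $0\leq a\leq p$, the map $m_{v_a}\colon S_a\to\Gr^F_aM^\circ$ is an isomorphism.
\end{lem}

\begin{proof}
We first localize at a generic point of $W$, with residue field $\kappa$, and choose coordinates such that $I=(x_1,\ldots,x_c)$. Multi-indices $\nu$ refer to these $c$ variables. Since $W$ lies in the singular locus of $H$, we have $g\in I^2$. By the filtered version of Kashiwara's equivalence \cite[3.2.6]{Sa1}, $M^\circ$ is the direct image of a filtered $\cD$-module on $W$. As $v_0\neq0$ and $F_{-1}M^\circ=0$, it follows that for every $j\geq0$
\begin{equation}\label{eq_indep}
\text{the elements $\partial^\nu v_0$, with $|\nu|=j$, are linearly independent over $\kappa$ in $\Gr^F_jM^\circ$.}
\end{equation}

We claim that
\begin{equation}\label{eq_claim}
F_a\cN\subseteq I^ag^{-\alpha-a}.
\end{equation}
This is clear for $a=0$, so we may assume $p\geq1$. If $\sum_{i\leq c}h_i\partial_i(g)\in I^2$, then
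$$\sum_ih_i\partial_iv_0=-\alpha\sum_ih_i\partial_i(g)\,v_1\in I^2F_2M^\circ\subseteq F_0M^\circ,$$
so all $h_i$ lie in $I$ by (\ref{eq_indep}). Therefore $\partial_1(g),\ldots,\partial_c(g)$ generate $I$.

Let $J_j$ be the ideal of coefficients of $\partial_t^{q+j}\delta$ in elements of $F_{q+j}V^\beta B$. For $|\nu|=j$, the element $\partial^\nu\partial_t^q\delta$ has coefficient $(-\partial g)^\nu$, so $I^j\subseteq J_j$. We show by induction that $J_j=I^j$, the case $j=0$ being trivial. Let $u'\in F_{q+j+1}V^\beta B$ have top coefficient $h$. The element $(g-t)u'$ shows that $h\in J_j=I^j$. Write $h=\sum_{|\nu|=j}h_\nu(-\partial g)^\nu$ and put $u=\sum_\nu h_\nu\partial^\nu\partial_t^q\delta$. Then $\partial_tu-u'$ lies in $F_{q+j}V^{\beta-1}B$ and has the same class as $\partial_tu$ in $\Phi^\circ$. Hence $\sum_\nu h_\nu\partial^\nu v_0\in F_{j-1}M^\circ$. By (\ref{eq_indep}) all $h_\nu$ lie in $I$, and so $h\in I^{j+1}$.

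It follows that $F_{q+a}V^\beta B=F_a\cD_X\cdot F_qB$, and thus $F_a\cN=F_a\cD_X\cdot g^{-\alpha}$. Since $g\in I^2$, a derivation maps $I^jg^{-\alpha-j}$ into $I^{j+1}g^{-\alpha-j-1}$. This proves (\ref{eq_claim}).

We now return to $X$. Since $F_a\cN\subseteq Rg^{-\alpha-a}$ and (\ref{eq_claim}) holds at all generic points of $W$, we have $F_a\cN\subseteq I^{(a)}g^{-\alpha-a}$. Applying $\rho$, we see that $m_{v_a}$ is surjective. By (\ref{eq_indep}), at each generic point of $W$ the dimension of its target is at least that of its source, so it is bijective there. As $S_a$ is torsion-free on $W$, the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
In case b), Lemma~\ref{lem_iso} shows that $M$ and $v_0,\ldots,v_p$ satisfy the hypothesis of Theorem~\ref{thm_criterion}. This gives i), the formula for the Hodge filtration being dual to the isomorphism $\psi_a$.

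If $\alpha_2-\alpha_1>p$, then by Lemma~\ref{lem_gap} the hypothesis also holds for the pure module $M_0$. Its decomposition by strict support writes $R/I\simeq F_0M_0^\circ$ as a direct sum of modules with irreducible support. Local rings are indecomposable, so these supports are disjoint. Thus the connected components of $W$ are irreducible, and Theorem~\ref{thm_criterion} applies near each of them. This gives ii).

In case a), take $g$ on $Y=X\times\A^d$ as in (\ref{eq_Mu}). Let $W'\subset Y$ be the locus attached to $g$ in case b), and let $M$, $M_0$ and $v_a$ be the corresponding objects on $Y$. The set $W'$ is closed and invariant under scaling the $y_i$, so its image in $X$ equals its intersection with $X\times\{0\}$. Applying (\ref{eq_Mu}) over open subsets of $X$, we see that this image is $W$. Hence
$$W\times\{0\}\subseteq W'\subseteq W\times\A^d.$$
By the description of symbolic powers through orders of vanishing, pull-back and restriction to $y=0$ give $R$-linear maps
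\begin{equation}\label{eq_retract}
S_a(W)\longrightarrow S_a(W')\longrightarrow S_a(W)
\end{equation}
whose composition is the identity. Together with Lemma~\ref{lem_iso} for $W'$, this shows that $m_{v_a}\colon S_a(W)\to\Gr^F_aM$ is a split injection for $a\leq p$. Theorem~\ref{thm_criterion} gives i).

If $\alpha_2-\alpha_1>p$, the same holds with $M_0$ in place of $M$. The irreducible components of $W'$ are then disjoint and invariant under scaling, so those of $W$ are disjoint as well. We obtain ii) as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Theorem~\ref{thm_gap} to $b_Z(s)$. Since $\ta(Z)\geq r$, we have $\alpha_1=r$ and $\alpha_2=\ta(Z)$. The closed set $W\subseteq Z$ contains the smooth locus of $Z$, hence $W=Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_van}]
We argue as in \cite{MOPW}. By Theorem~\ref{thm_main}, $\DB_Z^p$ is a quotient sheaf of $\Omega_X^p$, so the first assertion follows from (\ref{eq_St}). The second follows from the vanishing of $H^j(Z,\DB_Z^p\otimes L)$ for $j+p>\dim Z$, see \cite[Theorem~V.5.1]{GNPP}.
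\end{proof}

\section{Proof of the bound for the singular locus}

We need the $V$-filtration along a smooth subvariety $\{x_1=\cdots=x_\ell=0\}$ of a smooth affine variety $Y$, where the $x_i$ are part of a coordinate system. To avoid confusion we denote it by $U^\bullet$. For $i\leq\ell$, multiplication by $x_i$ raises the index by one and $\partial_i$ lowers it by one. With $\theta=\sum_{i\leq\ell}\partial_ix_i$, the operator $\theta-\gamma$ is nilpotent on $\Gr_U^\gamma$. We write $\ord$ for the order of a rational function along the subvariety.

\begin{lem}\label{lem_U}
Let $L$ be a mixed Hodge module on $Y$, and let $g$ be a nonzero function on $Y$.
\begin{enumerate}
\item[i)] We have $F_kL=F_kU^0L+\sum_{i\leq\ell}\partial_iF_{k-1}L$.
\item[ii)] The functor $L\mapsto F_kU^\gamma L$ is exact.
\item[iii)] Every nonzero $u\in U^\gamma\cO_Y[1/g]$ satisfies $\ord(u)\geq\gamma-\ell$.
\end{enumerate}
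\end{lem}

\begin{proof}
Chen and Dirks \cite[Theorem~1.1]{CD} proved that $F_k\Gr_U^\gamma L=\sum_{i\leq\ell}\partial_iF_{k-1}\Gr_U^{\gamma+1}L$ for $\gamma<0$. Since $U^\bullet$ is discrete and exhaustive, this gives i).

The module $\bigoplus_\gamma\Gr_U^\gamma L$, with the induced filtration $F$, underlies the Verdier specialization of $L$, which is an exact functor of mixed Hodge modules; see \cite[2.30]{Sa2} and \cite{CD}. Hence each $F_k\Gr_U^\gamma$ is exact. The quotient $F_kL/F_kU^\gamma L$ is a finite extension of such terms, so it is an exact functor of $L$. This gives ii).

For iii), recall that each $U^\gamma$ is finitely generated over a ring of operators that do not decrease $\ord$, and that $U^{\gamma+1}=\sum_{i\leq\ell}x_iU^\gamma$ for $\gamma\gg0$. Thus all elements of $U^{\gamma'}$ have order greater than $\ord(u)$ if $\gamma'\gg0$. There is a polynomial $c$, with all roots $\geq\gamma$, such that $c(\theta)u\in U^{\gamma'}$. On the other hand, $\theta u=(\ord(u)+\ell)u$ up to terms of higher order. Hence $\ord(u)+\ell$ is a root of $c$.
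\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_codim}]
After shrinking around $x$, we may assume that $\Sigma$ is smooth and that the embedding dimension of $Z$ is constant along it. Since $\ta(Z)-r$ is independent of the embedding, we may also assume that $n=\dim T_xZ$. Let $\fp=(x_1,\ldots,x_\ell)$ be the ideal of $\Sigma$ and $I$ that of $Z$. Then $I\subseteq\fp^2$, and we need to show that $\ell\geq2(r+p)$. For $p=0$ this holds because $r={\rm lct}(X,Z)\leq\ell/2$.

Suppose that $p\geq1$ and $\ell<2(r+p)$. By Theorem~\ref{thm_main}, $Z$ has rational singularities and $\Omega_Z^1$ is torsion-free. In particular, $Z$ is normal, and we may assume it irreducible. We will write the identity of $S_p=S_p(Z)$ as a sum of endomorphisms whose traces vanish along $\Sigma$.

Take $g=\sum_iy_if_i$ on $Y=X\times\A^d$, and use the notation of Section~\ref{sec_proof}, with $\alpha=r$ and $\beta=1$. The function $g$ is reduced. By \cite[Theorem~A]{MP1}, we have $\cN=\cO_Y[1/g]$, and our filtration on it is the Hodge filtration up to a shift. Let $L$ be the largest quotient of $\cN$ supported on $Z\times\A^d$, and let $v\in F_{2p}L$ be the class of $g^{-r-p}$. The map $\rho$ factors through $L$. Using Lemma~\ref{lem_iso} and (\ref{eq_retract}), we obtain an $R$-linear map
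$$\lambda\colon F_pL\to\Gr^F_pM\simeq S_p(W')\to S_p$$
such that
\begin{equation}\label{eq_lambda}
\lambda(hv)=h\ \text{ for }h\in I^{(p)},\qquad
\lambda\big([\varphi g^{-r-p}]\big)=\varphi|_{y=0}\ \text{ for }\varphi g^{-r-p}\in F_p\cN.
\end{equation}
Both $g$ and its derivatives $\partial_i(g)=\partial g/\partial x_i$ vanish at $y=0$. Since $F_{p-1}\cN\subseteq\cO_Yg^{-r-p+1}$, the second formula gives $\lambda(\partial_iF_{p-1}L)=0$.

We apply Lemma~\ref{lem_U} along $\Sigma\times\A^d$ and write
$$v=v'+\sum_{i\leq\ell}\partial_iu_i,\quad\text{with}\quad v'\in F_{2p}U^0L\quad\text{and}\quad u_i\in F_{2p-1}L.$$
By Proposition~\ref{prop_action}, the formulas $\phi(h)=\lambda(hv')$ and $\phi_i(h)=\lambda(hu_i)$ define $R$-linear maps $\phi\colon S_p\to S_p$ and $\phi_i\colon S_{p-1}\to S_p$. Differentiation gives $R$-linear maps $\partial_i\colon S_p\to S_{p-1}$. For $h\in I^{(p)}$ we have $h\partial_iu_i=\partial_i(hu_i)-\partial_i(h)u_i$ and $hu_i\in F_{p-1}L$. Therefore
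\begin{equation}\label{eq_identity}
{\rm id}_{S_p}=\phi-\sum_{i\leq\ell}\phi_i\circ\partial_i.
\end{equation}
Let $(A,\mathfrak m)$ be a discrete valuation ring of the function field of $Z$ that dominates $\cO_{Z,\Sigma}$. We take traces over this function field. The trace of the left-hand side of (\ref{eq_identity}) is a positive integer. To get a contradiction, it is enough to show that every term on the right has trace in $\mathfrak m$.

We first treat $\phi$. If $h\in I^{(p)}\cap\fp^j$, then $hv'\in F_pU^jL$. By Lemma~\ref{lem_U}ii), this element lifts to some $\varphi g^{-r-p}\in F_pU^j\cN$. Since $\ord(g)\geq2$, Lemma~\ref{lem_U}iii) gives
$$\ord(\varphi)\geq j-\ell+2(r+p)\geq j+1.$$
By (\ref{eq_lambda}), $\phi(h)$ is represented by an element of $I^{(p)}\cap\fp^{j+1}$. The Artin--Rees lemma now implies that a power of $\phi$ maps $S_p$ into $\fp S_p$. Thus $\phi$ is nilpotent modulo $\mathfrak m$ on the $A$-lattice spanned by $S_p$, and its trace lies in $\mathfrak m$.

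Next we treat $\phi_i\circ\partial_i$. On the smooth locus of $Z$, the module $S_a$ is the $a$-th symmetric power of the conormal bundle, and $\partial_i$ acts by contraction with its image in the normal bundle. For a normal vector $\xi$, the trace of $\phi_i\circ\xi$ is linear in $\xi$, so it is given by a section $\eta_i$ of the conormal bundle. By normality, $\eta_i$ extends to a section of $\Omega_X^1|_Z$. Its image in $\Omega_Z^1$ is torsion, hence zero, so $\eta_i=dh_i$ for some $h_i\in I$. The trace of $\phi_i\circ\partial_i$ is therefore $\partial_i(h_i)|_Z$. This lies in $\mathfrak m$ because $h_i\in\fp^2$, and the proof is complete.
\end{proof}

\begin{thebibliography}{MOPW}

\bibitem[BMS]{BMS} N.~Budur, M.~Musta\c{t}\u{a} and M.~Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006).

\bibitem[CD]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023).

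\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, arXiv:2212.01898.

\bibitem[CDMO]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano, \emph{$V$-filtrations and minimal exponents for locally complete intersection singularities}, arXiv:2208.03277.

\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[Di]{Di} B.~Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv:2310.15277.

\bibitem[DOR]{DOR} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\Q$-homology manifolds I: general case}, arXiv:2501.14065.

\bibitem[DP]{DP} B.~Dirks and M.~Perlman, \emph{Microlocal Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2607.06376.

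\bibitem[DB]{DB} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, with an appendix by M.~Saito, arXiv:2205.04729.

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem[HJ]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[JKSY]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, arXiv:2107.06619.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Subadjunction of log canonical divisors II}, Amer. J. Math. \textbf{120} (1998).

\bibitem[KPR]{KPR} H.~Kim, M.~Perlman and D.~Raychaudhury, \emph{Higher Du Bois singularities for determinantal varieties}, arXiv:2612.02858.

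\bibitem[KK]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Ko]{Ko} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[LRWW]{LRWW} A.~L\H{o}rincz, C.~Raicu, U.~Walther and J.~Weyman, \emph{Bernstein--Sato polynomials for maximal minors and sub-maximal Pfaffians}, Adv. Math. \textbf{307} (2017).

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem[MOPW]{MOPW} M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023).

\bibitem[MP1]{MP1} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

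\bibitem[MP2]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[MP3]{MP3} M.~Musta\c{t}\u{a} and M.~Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, arXiv:2207.08743.

\bibitem[MW]{MW} M.~Musta\c{t}\u{a} and J.~Witaszek, \emph{Higher singularities for hypersurfaces}, arXiv:2605.19783.

\bibitem[PP]{PP} S.~G.~Park and M.~Popa, \emph{Lefschetz theorems, $\Q$-factoriality, and Hodge symmetry for singular varieties}, preprint, 2024.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[Sa3]{Sa3} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY]{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

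\bibitem[SVV]{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[St]{St} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985).

\end{thebibliography}

\end{document}
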